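# The Cut Metric as a Network Distance: Rigidity, Polynomial Regularity and Persistent Homology of Graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the cut metric of dense graph limit theory with a distance of Gromov–Hausdorff type, supplying a connection left open by Chowdhury and Mémoli. A graphon is regarded as a network whose nodes are its measurable sets and whose weights are the edge densities between them. If correspondences are also charged for distorting overlaps of sets, the resulting distance is exactly the cut distance $\delta_\square$. If they are charged for masses instead of overlaps, one obtains compact networks and a new distance $D$. We prove the sharp bounds $D\le\delta_\square\le C/\sqrt{\log(4/D)}$, so $D$ metrizes dense graph convergence. Subgraph densities are Hölder continuous in $D$. Yet $D$ avoids the exponential losses of the cut metric: every graphon is within $\varepsilon$ of a graph on $O(\varepsilon^{-2})$ vertices, this is optimal, and graphon space has metric entropy $\Theta(\varepsilon^{-4})$. As an application, every bounded measurable network receives Vietoris–Rips and Dowker persistence diagrams that are Lipschitz in the cut metric, can be estimated at rate $n^{-1/2}$ from one noisy sample, and recover the classical diagrams in a limit.

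## 1 Introduction

### 1.1 Background

Two theories describe the limits of large networks. The first treats a network as a generalized metric space and uses a version $d_{\mathcal N}$ of the Gromov–Hausdorff distance. Chowdhury and Mémoli [CM17] showed that its limit objects are the compact networks, and that these have stable persistence diagrams. The second is the theory of dense graph limits [BCL+08, Lov12]. Its distance is the cut distance $\delta_\square$, and its limit objects are graphons.

Each theory has a weakness. The distance $d_{\mathcal N}$ cannot absorb edge noise, since on unweighted graphs it takes only the values $0$ and $1/2$. The cut distance absorbs noise but is quantitatively poor. Approximating a graph within $\varepsilon$ can require $2^{\Omega(\varepsilon^{-2})}$ vertices [CF12], and the best estimator based on an $n$-vertex sample has worst-case error of order $(\log n)^{-1/2}$ [KV19].

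Chowdhury and Mémoli noticed a formal resemblance between the two distances and left an explicit connection open [CM17, Sections 1.4 and 2.11]. The related problem of fitting the cut distance into a Gromov-type framework was raised in [BMNN24, Section 3.1.5]. This paper gives the connection.

### 1.2 Setup and use cases

As observed in [CM17], the edge density $e(S,T)$ between vertex sets is a weight function on the power set of a graph. We therefore take *sets* as nodes, and compare two graphs by a correspondence between their subsets.

If the correspondence must nearly preserve $e(S,T)$ and the overlaps $\mu(S\cap T)$, we recover the cut distance. If it must nearly preserve only $e(S,T)$ and the masses $\mu(S)$, we get a smaller distance $D$. This distance still controls the maximum cut, the densest subgraph of a given size, and every other quantity obtained from masses and edge densities by Lipschitz operations, suprema and infima over sets. It is also a distance between compact networks, so the stable invariants of [CM17] apply.

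### 1.3 Main contributions and results

**I. The cut distance is a network distance.** It equals the least distortion of a correspondence between measurable sets, with a fixed penalty for overlaps (Theorem 2.2). Hence graphon space embeds in the space of networks with bi-Lipschitz constant arbitrarily close to $1$ (Corollary 2.3).

**II. Graphons form a subspace of the compact networks.** We prove
$$D\le\delta_\square\le C/\sqrt{\log(4/D)},$$
and both bounds are sharp (Theorem 3.2). Each subgraph density is Hölder continuous in $D$ (Theorem 4.1).

**III. Graph limit theory is polynomial in $D$.** Graphon space has metric entropy $\Theta(\varepsilon^{-4})$, and the two distances compare as follows (Theorems 3.1 and 3.4).

| worst case | $\delta_\square$ (known) | $D$ |
|---|---|---|
| vertices needed for error $\varepsilon$ | $2^{\Theta(\varepsilon^{-2})}$ | $\Theta(\varepsilon^{-2})$ |
| error of an $n$-vertex sample | $\Theta((\log n)^{-1/2})$ | $\Theta(n^{-1/2})$ |

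**IV. Persistent homology extends to graphons.** We define diagrams that are Lipschitz in $\delta_\square$ and are estimated at rate $n^{-1/2}$ under independent edge noise. No continuity or dimension assumption is needed (Theorem 4.2).

### 1.4 Related literature

The closest work is the recent proof that $\Theta(\varepsilon^{-2})$ sampled vertices suffice and are needed to estimate the maximum cut, due to Bender and Krauthgamer [BK26], Bei and Wu [BW26] and He [He26]. Our sampling bound, Theorem 3.1, is the minimax and symmetrization argument of [BK26], read as the construction of a correspondence. We claim no novelty for that argument. The rescaled singular functions in our proof of Theorem 3.2 also appear in [He26]. These papers compare optimal values. Our concern is the distance itself: how much of a graphon it retains, and how large graphon space is under it.

Graph convergence has been characterized by Hausdorff convergence of quotient sets [BCL+12] and of profiles [BS22]. Those notions compare partitions, or joint distributions, of each fixed size separately. The distance $D$ uses one correspondence for all sets, and this correspondence need not respect intersections. In particular, it does not carry partitions to partitions, which is the main difficulty in Theorem 3.2. The qualitative fact behind our solution is that a lift zonoid determines a distribution [KM98].

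Theorem 2.2 rests on the stability of approximate Boolean homomorphisms, due to Farah [Far98]. We include a proof of the case we need. The example showing that Theorem 3.2 is sharp is of the kind used in [CF12, KV19]. The construction in Section 4.2 combines the density-bounded measures underlying the distance to a measure [CCM11] with the averaged filtrations of [AMMW24].

### 1.5 Organization

Section 2 defines the distances and proves the exact formula for $\delta_\square$. Section 3 develops the metric structure of $D$. Section 4 treats invariants. Proofs are collected at the end of each section.

## 2 Measure networks, cut networks, and network distances

### 2.1 Definitions

The letters $C,c$ denote positive absolute constants that may change from line to line. All $L^p$ norms refer to probability measures, and $|\cdot|$ is the Euclidean norm.

A *network* is a first countable space $X$ with a continuous function $\omega_X:X\times X\to\mathbb R$. A *correspondence* is a relation $R\subseteq X\times Y$ that projects onto both factors. Related points are called *partners*. The network distance is
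$$d_{\mathcal N}(X,Y)=\tfrac12\inf_R\ \sup_{(x,y),(x',y')\in R}|\omega_X(x,x')-\omega_Y(y,y')|.$$

**Definition 2.1.** A *measure network* is a standard Borel probability space $(X,\mu_X)$ with a bounded measurable function $\omega_X:X\times X\to\mathbb R$. Let $\mathcal W$ be the collection of those with $|\omega_X|\le1$. A *graphon* is a measure network whose weights are symmetric and lie in $[0,1]$. Finite graphs carry the uniform measure.

We omit subscripts when possible and identify sets with their indicators. We write $aX+b$ for $X$ with the weights $a\omega+b$. Put
$$\omega g=\int\omega(\cdot,y)g(y)\,d\mu(y),\qquad f\omega=\int f(x)\omega(x,\cdot)\,d\mu(x),\qquad e_X(f,g)=\int f\cdot\omega g\,d\mu .$$
Let $F(X)$ and $Q(X)$ be the sets of $f\in L^\infty(X)$ with values in $[0,1]$ and $[-1,1]$, respectively.

For a kernel $K$, the supremum of $|\iint f(x)K(x,y)g(y)|$ over $f,g\in F$ is the cut norm $\|K\|_\square$. The supremum over $f,g\in Q$ is $\|K\|_{\infty\to1}$, which lies between $\|K\|_\square$ and $4\|K\|_\square$. The *cut distance* is the pseudometric
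$$\delta_\square(X,Y)=\inf_\pi\|\omega_X-\omega_Y\|_{\square,\pi}.$$
Here $\pi$ ranges over couplings of $\mu_X$ and $\mu_Y$, and both kernels are pulled back to $(X\times Y,\pi)$.

### 2.2 The cut distance as a network distance

Let $\mathfrak B(X)$ be the algebra of measurable subsets of $X\times[0,1]$ modulo null sets. The extra factor allows atoms to be split, and the weights do not depend on it. For a correspondence $R$ between $\mathfrak B(X)$ and $\mathfrak B(Y)$, set
$$\operatorname{dis}_e(R)=\sup|e_X(S,T)-e_Y(S',T')|,\qquad \operatorname{dis}_\cap(R)=\sup|\mu_X(S\cap T)-\mu_Y(S'\cap T')|,$$
with suprema over $(S,S'),(T,T')\in R$.

**Theorem 2.2.** *There is an absolute constant $C_0$ such that, for all $X,Y\in\mathcal W$ and all $\lambda\ge C_0$,*
$$\delta_\square(X,Y)=\inf_R\big(\operatorname{dis}_e(R)+\lambda\operatorname{dis}_\cap(R)\big).$$

The two weights can be merged into one. Let $\mathsf N_\lambda(X)$ have nodes $\mathfrak B(X)\times\{0,1\}$, with the $L^1$ topology on each of the two sheets. The weight of $((S,i),(T,j))$ is $e_X(S,T)-4$ if $i=j=0$, and $\lambda\mu(S\cap T)$ otherwise.

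**Corollary 2.3.** *For $X,Y\in\mathcal W$ and $\lambda>0$,*
$$(1+6C_0/\lambda)^{-1}\delta_\square(X,Y)\le 2d_{\mathcal N}(\mathsf N_\lambda(X),\mathsf N_\lambda(Y))\le\delta_\square(X,Y).$$

### 2.3 The compact cut network

The overlaps prevent $\mathsf N_\lambda(X)$ from being compact. We now discard them.

**Definition 2.4.** For measure networks $X,Y$, let $D(X,Y)$ be the infimum of all $\eta$ for which some correspondence $R$ between $F(X)$ and $F(Y)$ satisfies
$$\Big|\int f-\int f'\Big|\le\eta,\qquad|e_X(f,g)-e_Y(f',g')|\le\eta\qquad\text{for all }(f,f'),(g,g')\in R.$$

For $X\in\mathcal W$, the *cut network* $\mathsf C(X)$ has nodes $F(X)\sqcup\{*\}$, where $F(X)$ has the weak\* topology. Its weights are $e_X(f,g)$ on $F(X)$, $\int f$ between $f$ and $*$ in either direction, and $4$ at $(*,*)$.

**Proposition 2.5.** *$D$ is a pseudometric and $D\le\delta_\square$. For $X,Y\in\mathcal W$, the cut networks are compact and $D(X,Y)=2d_{\mathcal N}(\mathsf C(X),\mathsf C(Y))$.*

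### 2.4 Proofs from Section 2

**Lemma 2.6** (cf. [Far98]). *Let $\operatorname{dis}_\cap(R)=\eta$, and let $\mathcal A\subseteq\mathfrak B(X)$ be a finite subalgebra. There is a Boolean homomorphism $h:\mathcal A\to\mathfrak B(Y)$ such that $\mu(hS\,\triangle\,S')\le C\eta$ whenever $S\in\mathcal A$ and $(S,S')\in R$.*

*Proof.* Write $U\approx V$ if $\mu(U\triangle V)\le C\eta$. Any two partners $S',S''$ of $S$ satisfy $S'\approx S''$, because $\mu(S')$, $\mu(S'')$ and $\mu(S'\cap S'')$ are all within $\eta$ of $\mu(S)$. So fix one partner $\varphi S$ for each $S\in\mathcal A$.

The set $U=\varphi(S\cap T)$ satisfies
$$\mu(U\setminus\varphi S)\le2\eta,\qquad\mu(U\setminus\varphi T)\le2\eta,\qquad\mu(\varphi S\cap\varphi T)\le\mu(U)+2\eta.$$
Hence $U\approx\varphi S\cap\varphi T$. Also $\mu(\varphi S\cap\varphi(S^c))\le\eta$ and $\mu(\varphi S)+\mu(\varphi(S^c))\ge1-2\eta$, so $\varphi(S^c)\approx(\varphi S)^c$. It follows that $\varphi(S\triangle T)\approx\varphi S\triangle\varphi T$.

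Identify $\mathcal A$ with $\mathbb F_2^n$. We use the Blum–Luby–Rubinfeld theorem [O'D14, Section 1.6]: every $f:\mathbb F_2^n\to\mathbb F_2$ differs from some linear function with probability at most $\mathbb P(f(S)+f(T)\ne f(S+T))$, for independent uniform $S,T$.

Apply this to $S\mapsto1_{\varphi S}(y)$ for each point $y$. We obtain linear functions $\ell_y$, chosen measurably from finitely many options. Put $LS=\{y:\ell_y(S)=1\}$. Then $\mathbb E_T\,\mu(\varphi T\triangle LT)\le C\eta$. Since $LS=LT\triangle L(S\triangle T)$, averaging over $T$ gives $LS\approx\varphi S$ for *every* $S$.

Thus $L$ preserves intersections and the top element up to $C\eta$. If $\ell_y=0$, then $y$ is missed by the image of the top element. If $\ell_y$ is a sum of at least two coordinates, then $\ell_y(S\cap T)+\ell_y(S)\ell_y(T)$ is a nonzero bilinear form, so it equals $1$ with probability at least $1/4$. Therefore $\ell_y$ is a coordinate function outside a set of measure $C\eta$. Replacing $\ell_y$ by the first coordinate on that set turns $L$ into the required $h$. ∎

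*Proof of Theorem 2.2.* We may assume that $X$ and $Y$ are atomless. Fix $\theta>0$.

*The infimum is at most $\delta_\square$.* Let $\pi$ be a coupling. Choose finite partitions $\{P_i\}$ of $X$ and $\{P'_j\}$ of $Y$ on which the kernels are within $\theta$ of step functions in $L^1$. Split each $P_i$, and each $P'_j$, into pieces of masses $\pi(P_i\times P'_j)$. Choose an isomorphism of measure algebras that matches corresponding pieces. Its graph has $\operatorname{dis}_\cap=0$ and $\operatorname{dis}_e\le\|\omega_X-\omega_Y\|_{\square,\pi}+4\theta$.

*The reverse inequality.* Let $\operatorname{dis}_e(R)=\alpha$ and $\operatorname{dis}_\cap(R)=\eta$. Choose a finite subalgebra $\mathcal Q$ of $\mathfrak B(Y)$ such that the averaged kernel $K$ satisfies $\|K-\omega_Y\|_1\le\theta$. Choose a finite subalgebra $\mathcal A$ of $\mathfrak B(X)$ that approximates $\omega_X$ in the same sense and contains a partner of every member of $\mathcal Q$. Take $h$ from Lemma 2.6, and let $E$ be conditional expectation onto $h(\mathcal A)$.

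Every member of $\mathcal Q$ is within $C\eta$ of a member of $h(\mathcal A)$. Integrating over level sets gives $\|u-Eu\|_1\le C\eta$ for every $\mathcal Q$-measurable $u$ with $|u|\le1$. Now $K-EKE=(I-E)K+EK(I-E)$, so $\|K-EKE\|_\square\le C\eta$. Hence
$$\|\omega_Y-E\omega_YE\|_\square\le C\eta+2\theta.$$

It remains to compare the quotient networks $X/\mathcal A$ and $Y/h(\mathcal A)$. Both are indexed by the atoms of $\mathcal A$. Denote their masses by $p_i,p_i'$ and their averaged weights by $a_{ij},a'_{ij}$. For all index sets $I,J$, Lemma 2.6 gives
$$\Big|\sum_{I}(p_i-p_i')\Big|\le C\eta,\qquad\Big|\sum_{I\times J}(p_ip_ja_{ij}-p_i'p_j'a_{ij}')\Big|\le\alpha+C\eta.$$
A maximal coupling of $p$ and $p'$ puts mass at most $C\eta$ off the diagonal. Under it, the cut norm of the difference of the quotient kernels is at most $\alpha+C\eta$. The triangle inequality gives $\delta_\square(X,Y)\le\alpha+C\eta+3\theta$. Let $\theta\to0$. ∎

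*Proof of Corollary 2.3.* For the upper bound, use the isomorphisms above on both sheets.

For the lower bound, it suffices to consider a correspondence of distortion $\eta<3$. Such a correspondence preserves the sheets, because self-weights on different sheets differ by at least $3$. So it consists of two correspondences $R_0,R_1$, with $\operatorname{dis}_e(R_0)\le\eta$. Put $\eta'=\eta/\lambda$, and let $(S,S')\in R_0$ and $(S,S'')\in R_1$. Then
$$\mu(S'')\le\mu(S)+\eta',\qquad\mu(S'\cap S'')\ge\mu(S)-\eta',\qquad\mu(S')\le\mu(S)+2\eta'.$$
The last bound follows by intersecting $S'$ with an $R_1$-partner of the top element. Thus $\mu(S'\triangle S'')\le5\eta'$, and the weights between sheets give $\operatorname{dis}_\cap(R_0)\le6\eta'$. Apply Theorem 2.2 to $R_0$. ∎

*Proof of Proposition 2.5.* Composing correspondences gives the triangle inequality. For a coupling $\pi$, the pairs
$$(\mathbb E_\pi[u\mid x],\ \mathbb E_\pi[u\mid y]),\qquad u:X\times Y\to[0,1],\tag{1}$$
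form a correspondence. It preserves masses exactly and distorts $e$ by at most $\|\omega_X-\omega_Y\|_{\square,\pi}$. Hence $D\le\delta_\square$.

The set $F(X)$ is weak\* compact and metrizable. Approximating $\omega_X$ in $L^1$ by finite sums of products shows that $e_X$ is a uniform limit of continuous functions, so $\mathsf C(X)$ is a compact network. Finally, $D\le2$ on $\mathcal W$, and a correspondence of distortion less than $3$ pairs $*$ only with $*$. ∎

## 3 Metric structure of cut networks

### 3.1 Sampling

Let $x_1,\dots,x_n$ be independent with law $\mu_X$. The *sample* $X_n$ is the set $[n]$ with the uniform measure and weights $\omega(x_i,x_j)$.

A *$\sigma$-noisy sample* $\widehat X_n$ has weights $A_{ij}$, with $A_{ii}=0$. Given the points, the pairs $(A_{ij},A_{ji})$ for $i<j$ are independent, and each $A_{ij}$ with $i\neq j$ has mean $\omega(x_i,x_j)$ and variance at most $\sigma^2$. The usual random graph sampled from a graphon has $\sigma=1/2$. Keeping each of its edges with probability $\rho$ and rescaling gives $\sigma=\rho^{-1/2}$.

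**Theorem 3.1** (after [BK26]). *For $X\in\mathcal W$ and $t>0$,*
$$\mathbb E\,D(X,X_n)\le\frac{32}{\sqrt n},\qquad\mathbb P\Big(D(X,X_n)>\frac{32}{\sqrt n}+t\Big)\le e^{-nt^2/8},\qquad\mathbb E\,\delta_\square(X_n,\widehat X_n)\le\frac{1+6\sigma}{\sqrt n}.$$
*In particular, the random graph sampled from a graphon is at expected $D$-distance at most $36/\sqrt n$ from it.*

### 3.2 Comparison with the cut distance

**Theorem 3.2.** *For all $X,Y\in\mathcal W$,*
$$D(X,Y)\le\delta_\square(X,Y)\le\frac{C}{\sqrt{\log(4/D(X,Y))}},$$
*where the right side is $0$ if $D(X,Y)=0$. The first inequality is an equality for constant graphons. The second is attained, up to the constant, by pairs of graphons with $D$ arbitrarily small.*

Graphon space is compact under $\delta_\square$ [Lov12, Chapter 9], so we obtain the following.

**Corollary 3.3.** *The map $X\mapsto\mathsf C(X)$ is a homeomorphism from graphon space onto a compact subspace of the space of compact networks. Both spaces are taken modulo distance zero.*

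### 3.3 Finite approximation and metric entropy

**Theorem 3.4.** *The following hold for all sufficiently small $\varepsilon>0$.*

1. *Every graphon is within $D$-distance $\varepsilon$ of a simple graph on $\lceil(36/\varepsilon)^2\rceil$ vertices. Some graphon is at $D$-distance greater than $\varepsilon$ from every measure network with fewer than $c\varepsilon^{-2}$ nodes.*
2. *The least number of $D$-balls of radius $\varepsilon$ covering all graphons lies between $\exp(c\varepsilon^{-4})$ and $\exp(C\varepsilon^{-4})$.*

So $\Theta(\varepsilon^{-4})$ bits are necessary and sufficient to record the whole cut structure of a graph, up to correspondence and to accuracy $\varepsilon$.

### 3.4 Proofs from Section 3

#### 3.4.1 Proof of Theorem 3.1

Let $\mu_n$ be the empirical measure. For $a\in[0,1]^n$, put $\phi_a=\frac1n\sum_ia_i\omega(x_i,\cdot)$. Let $\Phi$ be the convex hull of $\pm1$, the functions $\pm\omega g$ with $g\in F(X)$, and the functions $\pm\phi_a$. Set
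$$\Delta=\sup_{\phi\in\Phi}\Big|\int\phi_+\,d(\mu-\mu_n)\Big|.$$
The class $\Phi$ is separable in the uniform norm, so $\Delta$ is measurable.

Relate $f\in F(X)$ to $a\in[0,1]^n$ if $|\int\phi f\,d\mu-\frac1n\sum a_i\phi(x_i)|\le\Delta$ for all $\phi\in\Phi$. For fixed $f$, the minimax theorem gives
$$\min_a\sup_\phi\Big(\int\phi f\,d\mu-\frac1n\sum a_i\phi(x_i)\Big)=\sup_\phi\Big(\int\phi f\,d\mu-\int\phi_+d\mu_n\Big)\le\Delta.$$
The same argument applies with $a$ fixed, since $F(X)$ is weak\* compact. As $\Phi$ is symmetric, the relation is a correspondence. For related pairs $(f,a)$ and $(g,b)$,
$$e_X(f,g)-e_{X_n}(a,b)=\Big[\int f\,\omega g\,d\mu-\frac1n\sum a_i\,\omega g(x_i)\Big]+\Big[\int g\phi_a\,d\mu-\frac1n\sum b_j\phi_a(x_j)\Big].$$
Hence $D(X,X_n)\le2\Delta$.

Take an independent sample $x_1',\dots,x_n'$. Define $\Phi'\supseteq\Phi$ by replacing $\phi_a$ with $\frac1n\sum(a_i\omega(x_i,\cdot)+a_i'\omega(x_i',\cdot))$, where $a,a'\in[0,1]^n$. The class $\Phi'$ is unchanged by swapping any $x_i$ with $x_i'$. Let $\epsilon_i$ be independent random signs. Jensen's inequality, symmetrization and the contraction principle [LT91, Chapter 4] give
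$$\mathbb E\sup_{\Phi}\pm\int\phi_+\,d(\mu-\mu_n)\le\mathbb E\sup_{\Phi'}\frac1n\sum\epsilon_i\big(\phi_+(x_i)-\phi_+(x_i')\big)\le2\,\mathbb E\sup_{\Phi'}\frac1n\sum\epsilon_i\phi(x_i).$$
Condition on the points. We have $\mathbb E|\frac1n\sum\epsilon_ic_i|\le n^{-1/2}$ whenever $|c_i|\le1$. So the three types of generators of $\Phi'$ contribute at most $n^{-1/2}$, $n^{-1/2}$ and $2n^{-1/2}$ to the last expectation. Thus $\mathbb E\Delta\le16/\sqrt n$.

Changing one point changes $D(X,X_n)$ by at most $4/n$. McDiarmid's inequality gives the tail bound.

For the last bound, let $N$ be the strictly upper triangular part of the centered noise matrix. Given the points, its entries are independent. Symmetrization and contraction give
$$\mathbb E\sup_{b\in[-1,1]^n}\sum_i|(Nb)_i|\le\sigma n^{3/2}+2\,\mathbb E\sum_j\Big|\sum_i\epsilon_iN_{ij}\Big|\le3\sigma n^{3/2}.$$
The lower triangle is treated in the same way. The diagonal contributes at most $1/n$ to the cut norm. ∎

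#### 3.4.2 Links

An *$\eta$-link* is a convex, centrally symmetric correspondence $L$ between $Q(X)$ and $Q(Y)$ that satisfies the two inequalities of Definition 2.4. An $\eta$-link exists whenever $\eta>4D(X,Y)$: take the convex hull of $R-R$ for a nearly optimal $R$.

Fix an $\eta$-link, and let primes denote partners. A *ridge pair of size $M$* consists of functions
$$u=\sum_k a_k\,\omega_Xg_k+\sum_k b_k\,h_k\omega_X,\qquad u'=\sum_k a_k\,\omega_Yg_k'+\sum_k b_k\,h_k'\omega_Y,$$
where $\sum|a_k|+\sum|b_k|\le M$.

**Lemma 3.5.** *Let $(u,u')$ be a ridge pair of size $M$.*

1. *For all $t\in\mathbb R$, we have $\big|\|u+t\|_1-\|u'+t\|_1\big|\le\eta(M+|t|)$.*
2. *If $X,Y\in\mathcal W$ and $\chi:[-M,M]\to\mathbb C$ is of class $C^2$, then*
$$|\mathbb E\chi(u)-\mathbb E\chi(u')|\le2\eta M(\|\chi'\|_\infty+M\|\chi''\|_\infty).$$

*Proof.* For $(f,f')\in L$, the integrals $\int f(u+t)$ and $\int f'(u'+t)$ differ by at most $\eta(M+|t|)$. Taking suprema gives (1).

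In (2), both functions are bounded by $M$. Taking $t=M$ in (1) gives $|\mathbb Eu-\mathbb Eu'|\le2\eta M$. Now apply (1) under the integral in
$$\chi(s)=\text{const}+\frac{\chi'(M)+\chi'(-M)}2\,s+\frac12\int_{-M}^M\chi''(t)|s-t|\,dt.\qquad∎$$

We next transport the spectral decomposition from $X$ to $Y$. Let $X,Y\in\mathcal W$, and let
$$\omega_X=\sum_js_j\,\varphi_j\otimes\psi_j$$
be a singular value decomposition, with $s_1\ge s_2\ge\dots>0$. Then $\sum s_j^2\le1$. Bessel's inequality gives $\sum s_j^2\varphi_j^2\le1$ and $\sum s_j^2\psi_j^2\le1$ almost everywhere. In particular, $g_j=s_j\psi_j$ and $h_j=s_j\varphi_j$ lie in $Q(X)$, and
$$\varphi_j=s_j^{-2}\omega_Xg_j,\qquad\psi_j=s_j^{-2}h_j\omega_X.$$
Choose partners $g_j',h_j'$ and define
$$\varphi_j'=s_j^{-2}\omega_Yg_j',\qquad\psi_j'=s_j^{-2}h_j'\omega_Y.$$
Then $(\varphi_j,\varphi'_j)$ and $(\psi_j,\psi_j')$ are ridge pairs of size $s_j^{-2}$.

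For $\tau\in(0,1]$, let $r\le\tau^{-2}$ be the number of $s_j$ exceeding $\tau$. Put
$$K_\tau=\sum_{j\le r}s_j\,\varphi_j\otimes\psi_j,\qquad K_\tau'=\sum_{j\le r}s_j\,\varphi_j'\otimes\psi_j'.$$

**Lemma 3.6.** *Both kernels are bounded by $\tau^{-5}$, and*
$$\|\omega_X-K_\tau\|_{\infty\to1}\le\tau,\qquad\|\omega_Y-K_\tau'\|_{\infty\to1}\le\tau+3\eta\tau^{-5}.$$

*Proof.* The uniform bound is $\sum_{j\le r}s_j^{-3}\le\tau^{-5}$. The operator norm of $\omega_X-K_\tau$ on $L^2$ is at most $\tau$, which gives the first estimate.

Let $f',g'\in Q(Y)$ have partners $f,g$. The integrals $\int f\varphi_j$ and $\int f'\varphi_j'$ are bounded by $s_j^{-2}$ and differ by at most $\eta s_j^{-2}$. The same holds for $\psi_j$. So $\iint fK_\tau g$ and $\iint f'K'_\tau g'$ differ by at most $2\eta\tau^{-5}$. Since $e_X(f,g)$ and $e_Y(f',g')$ differ by at most $\eta$, the second estimate follows from the first. ∎

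#### 3.4.3 Proof of Theorem 3.2

The first inequality is in Proposition 2.5. For the second, we prove the following.

**Claim.** *If $\tau\in(0,1]$ and there is an $\eta$-link with $\eta\le e^{-20/\tau^2}$, then $\delta_\square(X,Y)\le C\tau$.*

This suffices, since $\delta_\square\le2$ covers the range $4D\ge e^{-20}$. The idea is to add Gaussian noise to the spectral coordinates. At scale $\tau$, the noise makes the two distributions close in total variation, but it changes the kernels by only $O(\tau)$ in operator norm.

If $r=0$, the claim follows from Lemma 3.6. Otherwise, let $d=2r\le2\tau^{-2}$. Define
$$z=(s_1\varphi_1,\dots,s_r\varphi_r,s_1\psi_1,\dots,s_r\psi_r):X\to\mathbb R^d,$$
and define $z':Y\to\mathbb R^d$ by the same formula with primes. Note that $|z|\le\sqrt2$.

*Step 1: total variation.* For $\theta\in\mathbb R^d$, the functions $\theta\cdot z$ and $\theta\cdot z'$ form a ridge pair of size $\sqrt2\,\tau^{-2}|\theta|$. By Lemma 3.5,
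$$|\mathbb Ee^{i\theta\cdot z}-\mathbb Ee^{i\theta\cdot z'}|\le3\eta(1+2\tau^{-4}|\theta|^2).$$
Let $\xi$ be an independent standard Gaussian vector. Let $p,p'$ be the densities of $z+\tau\xi$ and $z'+\tau\xi$. Fourier inversion gives
$$\|p-p'\|_\infty\le3\eta(1+2d\tau^{-6})(2\pi\tau^2)^{-d/2}\le15\eta\tau^{-8}(2\pi\tau^2)^{-d/2}.$$

Let $B$ be the ball of radius $5$ about the origin. The density of $\tau\xi$ has integral at most $1$ over $B$, so
$$\operatorname{vol}(B)(2\pi\tau^2)^{-d/2}\le e^{25/(2\tau^2)}.$$
Gaussian concentration gives
$$\int_{B^c}p\le\mathbb P(|\xi|>\sqrt d+2/\tau)\le e^{-2/\tau^2}.$$
Hence the total variation distance satisfies
$$\beta:=\int(p-p')_+\le e^{-2/\tau^2}+15\eta\tau^{-8}e^{25/(2\tau^2)}\le C\tau^2.$$

*Step 2: the effect of the noise.* Put $\kappa(w,\bar w)=\sum_{j\le r}w_j\bar w_{r+j}/s_j$. Pull this kernel back by $z+\tau\xi$ to $X\times\mathbb R^d$, where the second factor has the Gaussian measure. The result is
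$$\widetilde K=K_\tau+\tau\sum_{j\le r}\varphi_j\otimes\xi_{r+j}+\tau\sum_{j\le r}\xi_j\otimes\psi_j+\sum_{j\le r}\frac{\tau^2}{s_j}\,\xi_j\otimes\xi_{r+j}.$$
Define $\widetilde K'$ on $Y\times\mathbb R^d$ in the same way.

For a unit vector $a\in\mathbb R^r$, the functions $\sum a_j\varphi_j$ and $\sum a_j\varphi_j'$ form a ridge pair of size $\tau^{-3}$. Lemma 3.5 with $\chi(s)=s^2$ gives
$$\Big\|\sum a_j\varphi_j'\Big\|_2^2\le1+8\eta\tau^{-6}\le2.$$
The same holds for the $\psi_j'$.

The coordinates of $\xi$ are orthonormal and $s_j>\tau$. So, for both $X$ and $Y$, each of the three added sums has operator norm at most $2\tau$. Each has rank at most $\tau^{-2}$, and therefore $L^2$ norm at most $2$. Also $\|K_\tau\|_2\le1$ and $\|K'_\tau\|_2\le2$. Consequently,
$$\|\widetilde K-K_\tau\|_\square\le6\tau,\qquad\|\widetilde K'-K_\tau'\|_\square\le6\tau,\qquad\|\widetilde K\|_2,\|\widetilde K'\|_2\le8.$$

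*Step 3: coupling.* Couple $X\times\mathbb R^d$ with $Y\times\mathbb R^d$ so that the two noisy vectors agree with probability $1-\beta$. Then $\widetilde K=\widetilde K'$ outside a set of measure $2\beta$. By Cauchy–Schwarz,
$$\|\widetilde K-\widetilde K'\|_1\le16\sqrt{2\beta}\le C\tau.$$
Together with Step 2 and Lemma 3.6, this gives $\|\omega_X-\omega_Y\|_\square\le C\tau$ under the coupling. Projecting the coupling to $X\times Y$ proves the claim.

*Sharpness.* For constant graphons, the largest value of $e$ is the constant, and this value is $1$-Lipschitz in $D$. So the first inequality is an equality.

For the second, let $X=\{\pm1\}^k\sqcup[k]$, with mass $1/2$ spread uniformly over each part. Put $\omega(x,j)=\omega(j,x)=x_j$ for $x$ in the cube and $j\in[k]$, and let all other weights vanish. Let $Y$ have $n\le e^{k/8}/2$ nodes, and let $\pi$ be any coupling.

For $\theta\in\{\pm1\}^k$, let $g_\theta$ equal $\theta_j$ at $j\in[k]$ and $0$ on the cube. At a point $(x,y)$ with $x$ in the cube,
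$$(\omega_X-\omega_Y)g_\theta=\frac{\theta\cdot(x-w(y))}{2k},$$
where $w(y)\in\mathbb R^k$ does not depend on $\theta$.

If $|x-w|<\sqrt k/2$, then $x$ differs from $\operatorname{sign}w$ in fewer than $k/4$ coordinates. By Hoeffding's inequality, this holds for at most a fraction $e^{-k/8}$ of the cube. So at least half of the cube lies at distance at least $\sqrt k/2$ from every $w(y)$. Averaging over $\theta$ and using Khintchine's inequality gives $\|\omega_X-\omega_Y\|_{\infty\to1}\ge c/\sqrt k$.

Hence the graphon $(X+1)/2$ is at cut distance at least $c/\sqrt{\log n}$ from every graph on $n=\lfloor e^{k/8}/2\rfloor$ vertices. By Theorem 3.1, one such graph is at $D$-distance at most $36/\sqrt n$ from it. ∎

#### 3.4.4 Proof of Theorem 3.4

The upper bounds follow from Theorem 3.1, since there are at most $2^{n^2}$ graphs on $[n]$.

For the lower bounds, we use symmetric $n\times n$ sign matrices $A$, viewed as measure networks. Write $\bar A=A/\sqrt n$ and $\langle x,y\rangle=\frac1n\sum x_iy_i$. Then $e_A(x,y)=n^{-1/2}\langle x,\bar Ay\rangle$.

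The identity $e_{2X-1}(f,g)=2e_X(f,g)-\int f\int g$ gives $D(2X-1,2Y-1)\le4D(X,Y)$. Therefore:
$$D\big(\tfrac{A+1}2,Y\big)<\frac{\delta}{16\sqrt n}\quad\Longrightarrow\quad A\text{ and }2Y-1\text{ have a }\tfrac{\delta}{\sqrt n}\text{-link}.\tag{2}$$

*Lower bound in (1).* Let $n$ be a power of $2$, and let $A$ be a symmetric Hadamard matrix, so that $\bar A$ is orthogonal. Suppose $A$ has a $\delta/\sqrt n$-link with a $k$-node network $Z$, where $\delta=1/24$.

The set $\bar A[-1,1]^n$ has volume $2^n$. A ball of radius $1/6$ in the normalized $L^1$ norm has volume $(n/3)^n/n!\le1$. So $[-1,1]^n$ contains $2^n$ points that are $1/6$-separated in the norm $\|\bar Ax\|_1$. This norm is at most $1$ on the cube.

Apply Lemma 3.5(1) to these points and to their halved differences. Their partners are $1/12$-separated in the seminorm $\sqrt n\,\|\omega_Zy\|_1$, and they lie in its ball of radius $2$. This seminorm lives on a space of dimension at most $k$, so volume comparison gives $2^n\le49^k$. Hence $k\ge n/6$. Now use (2) with $n$ of order $\varepsilon^{-2}$.

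*Lower bound in (2).* Call $A$ *$s$-good* if $\|\bar A\|_{\rm op}\le3$ and at most $sn$ eigenvalues of $\bar A$ lie in $(-s,s)$. For fixed $s>0$ and large $n$, at least half of all symmetric sign matrices are $s$-good. This follows from Wigner's semicircle law and the convergence of $\|\bar A\|_{\rm op}$ to $2$ in probability [AGZ10, Section 2.1].

The main point is that a tight link between good matrices is essentially a relabeling.

**Lemma 3.7.** *Let $s\in(0,1)$, and let $L$ be an $s^4/\sqrt n$-link between $s$-good matrices $A$ and $B$. Choose partners $\varphi(x)$ for $x\in\{\pm1\}^n$, with $\varphi(-x)=-\varphi(x)$. Then there are a map $\pi:[n]\to[n]$ and signs $\sigma_i$ such that $(Px)_i=\sigma_ix_{\pi(i)}$ satisfies*
$$\mathbb E\|\varphi(x)-Px\|_2^2\le C\sqrt s$$
*for uniformly random $x$.*

*Proof.* Let $G$ invert $\bar A$ on the eigenspaces with eigenvalues outside $(-s,s)$, and vanish on the others. Let $y$ be $Gx$ with its coordinates clipped to $[-\Lambda,\Lambda]$, where $\Lambda=s^{-3}$. Put $u=\bar Ay$ and $\epsilon(x)=\|u-x\|_1$.

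We have $\mathbb E\|\bar AGx-x\|_2^2\le s$. Also $\mathbb E(Gx)_i^4\le3s^{-4}$, so $\mathbb E\|Gx-y\|_2^2\le3s^{-4}\Lambda^{-2}=3s^2$. Hence $\mathbb E\,\epsilon(x)\le7\sqrt s$.

Fix $x$. Choose $y'$ with $(y,y')\in\Lambda L$, and put $u'=\bar By'$. For all $(w,w')\in L$ and $|t|\le1$,
$$|\langle w,u+t\rangle-\langle w',u'+t\rangle|\le(\Lambda+1)s^4\le2s.\tag{3}$$
So $\|u+t\|_1$ and $\|u'+t\|_1$ differ by at most $2s$. The distance from a real number $a$ to $\{\pm1\}$ equals $|a-1|+|a+1|-|a|-1$. Therefore $v=\operatorname{sign}u'\in\{\pm1\}^n$ satisfies
$$\|u'-v\|_1\le\epsilon_1:=\epsilon(x)+6s.$$

By (3), $|\langle w',v\rangle-\langle w,x\rangle|\le2\epsilon_1$ for all $(w,w')\in L$. Taking $(w,w')=(x,\varphi(x))$ gives $\|\varphi(x)-v\|_1=1-\langle\varphi(x),v\rangle\le2\epsilon_1$. Hence
$$|\langle w',\varphi(x)\rangle-\langle w,x\rangle|\le4\epsilon_1\qquad\text{for all }(w,w')\in L.\tag{4}$$

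Let $T$ be the noise operator on the discrete cube that multiplies Fourier level $k$ by $2^{-k}$. It is an averaging operator and $L$ is convex, so $(x/2,T\varphi(x))\in L$. By (4),
$$\mathbb E\langle T\varphi(x),\varphi(x)\rangle\ge\tfrac12-C\sqrt s.$$

Let $W_i$ be the Fourier weight of the coordinate $\varphi_i$ at level one. Since $\varphi_i$ is odd and bounded by $1$, we have $\mathbb E[\varphi_i\,T\varphi_i]\le W_i/2+(1-W_i)/8$. So the average of $1-W_i$ over $i$ is at most $C\sqrt s$.

In squared $L^2$ distance, $\varphi_i$ is within $1-W_i$ of a linear form. It is also within $1-\mathbb E\varphi_i^2\le1-W_i$ of its sign. The Friedgut–Kalai–Naor theorem [FKN02] states that a $\pm1$-valued function with level-one weight at least $1-\gamma$ is within squared distance $C\gamma$ of some $\pm x_j$. Apply it to each $\operatorname{sign}\varphi_i$ and average over $i$. ∎

Let $A,B$ be as in the lemma. Take standard Gaussian vectors with cross-covariance $\bar A/3$, and let $x,y$ be their sign vectors. Each of $x,y$ is uniform, and
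$$\mathbb E\,x_iy_j=\kappa\bar A_{ij},\qquad\kappa=\frac{2\sqrt n}{\pi}\arcsin\frac1{3\sqrt n}>\frac15.$$
Thus $\mathbb E\langle x,\bar Ay\rangle=\kappa$. The link, Lemma 3.7 and the bound $\|\bar B\|_{\rm op}\le3$ give
$$\frac{\kappa}{n^2}\sum_{i,j}\sigma_i\sigma_jA_{\pi(i)\pi(j)}B_{ij}=\mathbb E\langle Px,\bar BPy\rangle\ge\kappa-s^4-Cs^{1/4}.$$
Fix $s$ so small that the right side is at least $\kappa/2$. Then the sum is at least $n^2/2$.

For fixed $A,\pi,\sigma$, Hoeffding's inequality shows that this happens for at most a fraction $e^{-n^2/16}$ of all symmetric sign matrices $B$. There are $(2n)^n$ choices of $(\pi,\sigma)$. For large $n$, a greedy selection therefore yields $e^{n^2/20}$ good matrices, no two of which have an $s^4/\sqrt n$-link. By (2), the associated graphons are pairwise at distance at least $s^4/(16\sqrt n)$. Take $n=\lfloor c\varepsilon^{-2}\rfloor$. ∎

## 4 Invariants, stability, and convergence

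### 4.1 Subgraph densities

For an orientation $H$ of a finite simple graph, put
$$t(H,X)=\int\prod_{(u,v)\in E(H)}\omega_X(x_u,x_v)\,d\mu^{V(H)}.$$
Combining the classical counting lemma with Theorem 3.2 gives only a logarithmic modulus of continuity in $D$. In fact the modulus is polynomial.

**Theorem 4.1.** *If $H$ has $k\ge1$ edges, then for all $X,Y\in\mathcal W$,*
$$|t(H,X)-t(H,Y)|\le C_H\,D(X,Y)^{1/(1+k6^k)}.$$

### 4.2 Persistent homology

The Vietoris–Rips complex of a network at level $t$ consists of the finite sets on which all weights are at most $t$. The Dowker complex consists of the finite sets $\sigma$ for which some node $q$ satisfies $\omega(p,q)\le t$ for all $p\in\sigma$. Let $\operatorname{Dgm}$ denote the persistence diagram of either filtration, in any fixed degree and over any fixed field.

We use the following result [CM17, Section 4.5]: compact networks have well-defined diagrams, and
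$$d_{\rm B}(\operatorname{Dgm}X,\operatorname{Dgm}Y)\le2d_{\mathcal N}(X,Y).\tag{5}$$

For a measure network $X$ and $m\in(0,1]$, define the compact network
$$\mathsf P_m(X)=\Big(\Big\{f\in F(X):\int f=m\Big\},\ m^{-2}e_X\Big).$$
Its nodes are fractional groups of mass $m$, and its weights are the average weights between groups. For instance, if $X$ is a graphon, the first Vietoris–Rips component of $\mathsf P_m(-X)$ appears at minus the largest edge density of such a group.

For $\beta>0$, let $\mathsf P_{m,\beta}(X)$ be obtained by applying $\mathsf P_m$ to the kernel $e^{\beta\omega}$ and then applying $\beta^{-1}\log$ to the weights. The second step only reparametrizes the diagrams.

**Theorem 4.2.**

1. *(Stability.) For all measure networks $X,Y$,*
$$d_{\rm B}(\operatorname{Dgm}\mathsf P_m(X),\operatorname{Dgm}\mathsf P_m(Y))\le m^{-2}\delta_\square(X,Y).$$
*If $X,Y\in\mathcal W$, the left side is also at most $3m^{-2}D(X,Y)$.*
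2. *(Convergence.) For $X\in\mathcal W$ and a $\sigma$-noisy sample,*
$$\mathbb E\,d_{\rm B}(\operatorname{Dgm}\mathsf P_m(X),\operatorname{Dgm}\mathsf P_m(\widehat X_n))\le\frac{97+6\sigma}{m^2\sqrt n}.$$
3. *(Classical limit.) Suppose $X$ is compact and metrizable, $\omega_X$ is continuous, and $\mu_X$ has full support. Then $\operatorname{Dgm}\mathsf P_{m,\beta}(X)\to\operatorname{Dgm}X$ in $d_{\rm B}$ as $m\to0$ and $\beta\to\infty$.*

The sampling arguments in [CM17] use finite covers on which the weights are almost constant. Such covers need not exist for measurable weights, and the resulting rates depend on their size. Part (2) needs no cover. It also applies to sparse random graphs, for which the bound tends to zero as soon as $\rho n\to\infty$.

### 4.3 Proofs from Section 4

*Proof of Theorem 4.1.* We may assume there is an $\eta$-link with $\eta\le1$. For $\varepsilon\in(0,1]$, put $\tau_i=\varepsilon^{6^{i-1}}$ and $\tau=\tau_k$. Then $\tau_i\prod_{j<i}\tau_j^{-5}=\varepsilon$.

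For $i=1,\dots,k$ in turn, replace the kernel on the $i$th edge by $K_{\tau_i}$ in $t(H,X)$, and by $K'_{\tau_i}$ in $t(H,Y)$. At step $i$, fix all variables except the two endpoints of that edge. Since $H$ is simple, the other factors form a product of two functions of one variable. Their uniform norms have product at most $\prod_{j<i}\tau_j^{-5}$. By Lemma 3.6, the step costs at most $\varepsilon$ in $X$, and at most $\varepsilon+3\eta\tau^{-6}$ in $Y$.

After all replacements, each density expands into at most $\tau^{-2k}$ corresponding terms. Each term is a product of singular values and of one expectation per vertex. At a vertex of degree $q$, this is the expectation of a product of $q$ functions among the $\varphi_j,\psi_j$, or of their primed versions. It is bounded by $\tau^{-2q}$.

Polarization writes such a product as a combination of $q$th powers of signed sums of its factors. These sums form ridge pairs of size $q\tau^{-2}$. By Lemma 3.5, corresponding expectations differ by at most $C_H\eta\tau^{-2q}$. The degrees sum to $2k$, so
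$$|t(H,X)-t(H,Y)|\le2k\varepsilon+C_H\eta\tau^{-6k}=2k\varepsilon+C_H\eta\,\varepsilon^{-k6^k}.$$
Take $\varepsilon=\eta^{1/(1+k6^k)}$, and let $\eta$ decrease to $4D(X,Y)$. ∎

*Proof of Theorem 4.2.* (1) The correspondence in formula (1) preserves masses, so it restricts to $\mathsf P_m$. The first bound now follows from (5).

For the second bound, let $R$ be as in Definition 2.4. A partner of a function of mass $m$ can be corrected to have mass $m$ by a change of at most $\eta$ in $L^1$. Making these corrections in both directions gives a correspondence between $\mathsf P_m(X)$ and $\mathsf P_m(Y)$ of distortion at most $3\eta/m^2$.

(2) Apply (1) to the pairs $(X,X_n)$ and $(X_n,\widehat X_n)$, and use Theorem 3.1.

(3) Fix $\varepsilon>0$. Partition $X$ into $N$ Borel cells of positive measure such that $\omega$ oscillates by at most $\varepsilon$ on each product of two cells. The Voronoi cells of a sufficiently fine maximal separated set have these properties. Let $Z=\{z_1,\dots,z_N\}$ contain one point from each cell. Then $2d_{\mathcal N}(X,Z)\le\varepsilon$.

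Let $\Sigma$ be the simplex of probability vectors on $Z$, with weights
$$w(p,q)=\beta^{-1}\log\sum_{i,j}p_iq_je^{\beta\omega(z_i,z_j)}.$$
Suppose $m$ is at most the smallest cell mass. Sending $f$ to the vector of integrals of $f/m$ over the cells maps $\mathsf P_{m,\beta}(X)$ onto $\Sigma$, with distortion at most $\varepsilon$.

Let $\iota:Z\to\Sigma$ be the inclusion of the vertices, which preserves weights. Let $\pi:\Sigma\to Z$ select a heaviest atom. Then $\pi\iota$ is the identity, and $\iota\pi(p)\le Np$ coordinatewise. So replacing either argument of $w$ by its image under $\iota\pi$ increases $w$ by at most $\beta^{-1}\log N$.

Put $\gamma=2\beta^{-1}\log N$. In either filtration, if $\sigma$ is a simplex of $\Sigma$ at level $t$, then both $\pi\sigma$ and $\sigma\cup\iota\pi\sigma$ are simplices at level $t+\gamma$. Hence $\iota\pi$ is contiguous to the inclusion, and $\iota,\pi$ induce a $\gamma$-interleaving in homology. By algebraic stability [CdSGO16] and (5),
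$$d_{\rm B}(\operatorname{Dgm}\mathsf P_{m,\beta}(X),\operatorname{Dgm}X)\le2\varepsilon+2\beta^{-1}\log N.$$
Since $\varepsilon$ was arbitrary, the result follows. ∎

## 5 Discussion

Passing from vertices to sets of vertices places dense graph limits inside the theory of network distances. A correspondence that respects overlaps is rigid and yields the cut metric. A correspondence that respects only masses yields the same limit objects, with polynomial in place of exponential complexity. Three questions remain open.

- **Counting.** The exponent in Theorem 4.1 is not optimized. We do not know whether subgraph densities are Lipschitz in $D$.
- **Computation.** Our bounds concern size and sample complexity. We give no efficient algorithm for $D$ or for the diagrams of $\mathsf P_m$.
- **Hypergraphs.** Definition 2.4 makes sense for kernels of higher arity. The proof of Theorem 3.2 uses the singular value decomposition, and we do not know the sharp modulus in that setting.
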